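\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Condition}{Condition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Graphon particle system: A short proof of concentration]{Graphon particle system: A short proof of uniform-in-time concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60E15, 60J60, 60K35}
\keywords{graphon particle systems, heterogeneous interaction, long time behavior, concentration bounds, bounded differences}

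\begin{abstract}
We give a short and elementary proof of the concentration bounds of Bayraktar and Wu \cite{BW} for the Wasserstein distance between the empirical measure of a particle system on a sampled graph and its graphon limit. A single argument covers finite time horizons and, under dissipativity, the infinite one. It gives the exponential rate $n\eps^2$ for every Lipschitz interaction, with no pre-exponential factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the probability that a large network of interacting diffusions is found far from its continuum limit. Let $I:=[0,1]$ and let $G\colon I\times I\to[0,1]$ be a directed graphon. The limit is the graphon particle system
\begin{equation}\label{eq:limit}
\bar X_u(t)=\bar X_u(0)+\int_0^t\big(f(\bar X_u(s))+\beta_s(u,\bar X_u(s))\big)\,ds+B_u(t),\qquad u\in I,
\end{equation}
in $\R^d$, where
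\[
\beta_s(u,x):=\int_I\int_{\R^d}G(u,v)\,b(x,y)\,\bar\mu_{v,s}(dy)\,dv,\qquad \bar\mu_{v,s}:=\Law(\bar X_v(s)).
\]
The $B_u$ are standard Brownian motions, and all initial positions and Brownian motions are independent. The network consists of $n$ particles,
\begin{equation}\label{eq:particles}
X_i^n(t)=\bar X_{i/n}(0)+\int_0^t\Big(f(X_i^n(s))+\frac1n\sum_{j=1}^n\xi^n_{ij}\,b(X_i^n(s),X_j^n(s))\Big)ds+B_{i/n}(t),
\end{equation}
with weights $\xi^n_{ij}$ sampled from $G$. We compare the two measures
\[
\nu^n_t:=\frac1n\sum_{i=1}^n\delta_{X_i^n(t)},\qquad \hat\mu_t:=\int_I\bar\mu_{u,t}\,du .
\]

For $G\equiv1$ this is the McKean--Vlasov setting (see \cite{Sz}), where exponential bounds on $W_1(\nu^n_t,\hat\mu_t)$ go back to Bolley, Guillin and Villani \cite{BGV}. For general $G$, laws of large numbers are proved in \cite{BCW,BWstat}, and exponential bounds in \cite[Theorems 2.1 and 2.2]{BW}. The rate in \cite{BW} is $\sqrt n\,\eps$, and it becomes $n\eps^2$ if the weights are deterministic or $b(\cdot,0)$ is bounded. The proof there uses Lipschitz continuity of $u\mapsto\bar\mu_{u,t}$, a separate exponential estimate for each of several error terms, and a heterogeneous version of the truncation, covering and relative entropy argument of \cite{BGV}.

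Another route is to estimate an expectation and then prove concentration around it. This was done with transport inequalities by Boissard \cite{Bo} for independent samples, by Delarue, Lacker and Ramanan \cite{DLR} for mean field games, and by Guillin, Nectoux and Stos \cite{GNS}, uniformly in time, for stochastic gradient descent. The work of this kind closest to ours is that of Bayraktar and Kim \cite{BK} on graphon systems. They also treat $W_2$ and sparser graphs, which we do not. Their horizon is finite, and their $W_1$ bound for random weights rests on a cut norm estimate and requires $b$ to be in the $L^1$-Fourier class.

We follow this second route and prove both theorems of \cite{BW}, with the rate $n\eps^2$ in all cases (Theorems \ref{thm:finite} and \ref{thm:infinite}). Three choices keep the proof short.
\begin{itemize}
\item Particle $i$ is coupled with a limit particle whose label is uniform on $(\frac{i-1}n,\frac in]$. The laws of these particles average to $\hat\mu_t$ exactly, so no regularity of $u\mapsto\bar\mu_{u,t}$ for $t>0$ is needed.
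\item The coupling error is measured in $\ell^1$. All errors then add up to one random variable $F_t$, a function of the $n$ rows of $\xi^n$ and of $n$ independent particles. Only its mean has to be shown to be small.
\item A bounded differences inequality is applied once, to $F_t$, with the rows revealed \emph{before} the particles. In this order the unbounded factor $b$ is averaged out whenever a row is changed. This is what removes the restriction on $b$.
\end{itemize}
No transport inequality, covering of a space of measures or cut norm is used.

The individual tools are known. Synchronous coupling is classical \cite{Sz}, and Proposition \ref{prop:coupling} is an $\ell^1$ counterpart of \cite[Proposition 3.1]{BW}. The $\ell^1$ distance is used for concentration of mean-field systems in \cite{LWZ}. Random labels, and the assignment of a label in the $i$-th cell to particle $i$, appear in Lacker and Soret \cite{LS}. The union bound over short time intervals is as in \cite{BGV,BW}. Lemma \ref{lem:bd} is a variant of Kontorovich's extension \cite{Ko} of McDiarmid's inequality \cite{McD}. Lemma \ref{lem:empirical} is a one-scale version of standard arguments \cite{Du,HK,FG}; for sharper bounds with non-identical laws see \cite[Lemma A.1]{BWstat}. Both lemmas are proved below. Apart from textbook facts, the proofs of the two theorems take only the well-posedness of \eqref{eq:limit} from the literature.

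\subsection{Organization}
Section \ref{sec:model} lists the assumptions and the results, and Section \ref{sec:proofs} contains the proofs. The two general lemmas on independent random variables are proved in Appendices \ref{app:bd} and \ref{app:empirical}.

\subsection{Notation}
We write $\Law(Z)$ for the law of $Z$, $|\cdot|$ for the Euclidean norm, and $W_p$ for the Wasserstein distance of order $p$. Recall that $W_1\le W_2$, that $W_1(\mu,\nu)$ is attained by some coupling, and that it equals the supremum of $\int\phi\,d(\mu-\nu)$ over $1$-Lipschitz $\phi$ with $\phi(0)=0$ (see \cite{Vi}). The sub-Gaussian norm is
\[
\|Z\|_*:=\sup_{p\ge1}p^{-1/2}(\E|Z|^p)^{1/p}.
\]
It inherits Minkowski's inequality, for sums and integrals, from $L^p$. Since $x^p\le(p/\theta)^{p/2}e^{\theta x^2}$ for $x\ge0$, we have $\|Z\|_*\le\theta^{-1/2}\E e^{\theta|Z|^2}$ for all $\theta>0$. In particular, Gaussian vectors and the maximum modulus of a Brownian motion on $[0,1]$ have finite norm.

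\section{Model, assumptions, results}\label{sec:model}

Our hypotheses are those of \cite{BW}.

\medskip\noindent\textbf{Standing Assumptions:}
\begin{itemize}
\item The initial laws $\bar\mu_{u,0}$ depend measurably on $u$, and $\sup_u\int e^{\theta_0|x|^2}\bar\mu_{u,0}(dx)<\infty$ for some $\theta_0>0$.
\item The function $f$ is Lipschitz, and $|b(x,y)-b(x',y')|\le K_b(|x-x'|+|y-y'|)$.
\item Either $\xi^n_{ij}=G(\frac in,\frac jn)$ for all $i,j$, or the $\xi^n_{ij}$ are independent Bernoulli variables with these means, independent of the initial positions and Brownian motions.
\item There are a constant $K_G$ and a partition of $I$ into intervals $I_1,\dots,I_N$ such that, for all $k,l$ and all $u,u'\in I_k$, $v,v'\in I_l$,
\[
W_2(\bar\mu_{u,0},\bar\mu_{u',0})\le K_G|u-u'|,\qquad |G(u,v)-G(u',v')|\le K_G(|u-u'|+|v-v'|).
\]
\end{itemize}
Under these assumptions \eqref{eq:limit} has a unique pathwise solution, the law of $\bar X_u$ on path space is measurable in $u$, and $\sup_u\E|\bar X_u(t)|^2$ is locally bounded in $t$ (see \cite[Proposition 2.1]{BCW}). The system \eqref{eq:particles} has Lipschitz coefficients and is also well posed.

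Let $c_0\in\R$ be the largest constant such that
\begin{equation}\label{eq:c0}
(x-y)\cdot(f(x)-f(y))\le-c_0|x-y|^2,\qquad x,y\in\R^d,
\end{equation}
and put $\kappa:=c_0-2K_b$. The next condition is needed only for the infinite horizon.

\begin{Condition}[Dissipativity]\label{cond}
$\kappa>0$.
\end{Condition}

\begin{Theorem}\label{thm:finite}
For each $T\in(0,\infty)$ there are $K>0$ and $N_0\in\N$ such that
\[
\Pb\Big(\sup_{0\le t\le T}W_1(\nu^n_t,\hat\mu_t)>\eps\Big)\le\exp(-Kn\eps^2)
\]
whenever $\eps>0$ and $n\ge N_0\,\eps^{-(d+2)}$.
\end{Theorem}

\begin{Theorem}\label{thm:infinite}
Under Condition \ref{cond} there are $K>0$ and $N_0\in\N$ such that
\[
\sup_{t\ge0}\Pb\big(W_1(\nu^n_t,\hat\mu_t)>\eps\big)\le\exp(-Kn\eps^2)
\]
whenever $\eps>0$ and $n\ge N_0\,\eps^{-(d+2)}$.
\end{Theorem}

\begin{Remark}
These statements contain Theorems 2.1 and 2.2 of \cite{BW}. There one assumes $n\ge N_0\max(\eps^{-(d'+2)},1)$ with $d'>d$, and the bounds are $C(1+\eps^{-2})e^{-K\sqrt n\eps}$ and $Ce^{-K\sqrt n\eps}$, with $n\eps^2$ replacing $\sqrt n\eps$ in the two special cases mentioned in the introduction. That assumption on $n$ implies ours. It also gives $n\eps^2\ge1$, and hence $n\eps^2\ge\sqrt n\eps$.
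\end{Remark}

\begin{Remark}
The order $n\eps^2$ of the exponent is optimal. If $f(x)=-x$, $b=0$ and all particles start at $0$, then $W_1(\nu^n_t,\hat\mu_t)\ge|\frac1n\sum_iX^n_i(t)|$, and this average is a centered Gaussian vector whose coordinates have variance $(1-e^{-2t})/2n$.
\end{Remark}

The application to the invariant measure in \cite[Corollary 2.1]{BW} improves in the same way. It uses \cite[Theorem 3.1]{BWstat}: under Condition \ref{cond} there are a probability measure $\hat\mu_\infty$ and a constant $\tilde C>0$ with $W_2(\hat\mu_t,\hat\mu_\infty)\le\tilde Ce^{-\kappa t/2}$ for all $t\ge0$.

\begin{Corollary}
Under Condition \ref{cond} there are $K>0$ and $N_0\in\N$ such that
\[
\Pb\big(W_1(\nu^n_t,\hat\mu_\infty)>\eps\big)\le\exp(-Kn\eps^2)
\]
whenever $\eps>0$, $n\ge N_0\,\eps^{-(d+2)}$ and $t\ge\max\big(0,\frac2\kappa\log(2\tilde C/\eps)\big)$.
\end{Corollary}

\begin{proof}
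For such $t$ we have $W_1(\hat\mu_t,\hat\mu_\infty)\le\eps/2$. Apply Theorem \ref{thm:infinite} with $\eps/2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

The two theorems are proved together. Let $\T:=[0,T]$ for Theorem \ref{thm:finite} and $\T:=[0,\infty)$ for Theorem \ref{thm:infinite}. In both cases
\begin{equation}\label{eq:horizon}
\sup_{t\in\T}\Big(e^{-\kappa t}+\int_0^te^{-\kappa(t-s)}\,ds\Big)<\infty,
\end{equation}
and this is the only use of Condition \ref{cond}. Positive constants $C,c$ may change from line to line. They depend on the model and on $\T$, but not on $n$, on $t\in\T$ or on a particle index. We fix $n$, abbreviate $X_i^n,\xi^n_{ij},B_{i/n}$ to $X_i,\xi_{ij},B_i$, and set
\[
J_t:=[\max(t-\tfrac1n,0),\,t].
\]

We shall twice use the following consequence of \eqref{eq:c0}. If $V=x-y$ is an absolutely continuous path with $V'=f(x)-f(y)+g$, then
\begin{equation}\label{eq:diff}
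|V|'\le-c_0|V|+|g|\qquad\text{a.e.}
\end{equation}
Indeed, $|V|'=V\cdot V'/|V|$ a.e.\ on $\{V\ne0\}$, and $|V|'=0$ a.e.\ on $\{V=0\}$.

\subsection{The limiting system with random labels}

Let $\Delta_i:=(\frac{i-1}n,\frac in]$. Call the index $i$ \emph{regular} if $\Delta_i$ lies in one of the intervals $I_k$. Fewer than $N$ indices are irregular. Define the probability measures
\[
\pi_{i,t}(du\,dy):=n\one_{\Delta_i}(u)\,\bar\mu_{u,t}(dy)\,du .
\]
By duality, the $W_1$ distance between $\bar\mu_{i/n,0}$ and the second marginal of $\pi_{i,0}$ is at most $\sup_{u\in\Delta_i}W_1(\bar\mu_{i/n,0},\bar\mu_{u,0})$. This is at most $K_G/n$ for regular $i$, and at most $C$ for all $i$. Draw $(X_i(0),Y_i(0))$ from an optimal coupling of these two laws. Then draw $U_i$ from the conditional law of $u$ given $y=Y_i(0)$ under $\pi_{i,0}$. Thus $\Law(U_i,Y_i(0))=\pi_{i,0}$ and
\begin{equation}\label{eq:initial}
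\frac1n\sum_{i=1}^n\E|X_i(0)-Y_i(0)|\le\frac Cn .
\end{equation}
We take the $n$ triples $(X_i(0),Y_i(0),U_i)$, the $n$ Brownian motions and the matrix $\xi$ to be mutually independent. This does not change the law of the system \eqref{eq:particles}.

Let $Y_i$ be the solution of the Lipschitz equation
\begin{equation}\label{eq:Y}
Y_i(t)=Y_i(0)+\int_0^t\big(f(Y_i(s))+\beta_s(U_i,Y_i(s))\big)\,ds+B_i(t).
\end{equation}
Given $U_i=u$, this is the equation of $\bar X_u$, with the same initial law. Therefore
\begin{equation}\label{eq:exact}
\Law(U_i,Y_i(t))=\pi_{i,t},\qquad \frac1n\sum_{i=1}^n\Law(Y_i(t))=\hat\mu_t .
\end{equation}

\begin{Lemma}\label{lem:moments}
Let $\omega_i(t):=\sup_{s\in J_t}|Y_i(s)-Y_i(t)|$. For all $t\in\T$, $u\in I$ and $x\in\R^d$,
\[
\|Y_i(t)\|_*\le C,\qquad|\beta_t(u,x)|\le C(1+|x|),\qquad\|\omega_i(t)\|_*\le Cn^{-1/2}.
\]
\end{Lemma}

\begin{proof}
We subtract the Ornstein--Uhlenbeck process $Z_i(t):=\int_0^te^{-(t-s)}dB_i(s)$, which satisfies $dZ_i=-Z_i\,dt+dB_i$ and $\|Z_i(t)\|_*\le C$. Put $V_i:=Y_i-Z_i$ and $a(t):=\frac1n\sum_j\E|V_j(t)|$. By \eqref{eq:exact}, $a$ is locally bounded and
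\begin{equation}\label{eq:beta}
|\beta_t(u,x)|\le|b(0,0)|+K_b|x|+K_b\int|y|\,\hat\mu_t(dy)\le C+K_b|x|+K_b\,a(t).
\end{equation}
Since $V_i'=f(Y_i)-f(Z_i)+\big[f(Z_i)+Z_i+\beta_t(U_i,Y_i)\big]$, inequality \eqref{eq:diff} gives
\[
|V_i|'\le-\kappa|V_i|+K_b(a-|V_i|)+C(1+|Z_i|).
\]
Hence
\begin{equation}\label{eq:V}
|V_i(t)|\le e^{-\kappa t}|Y_i(0)|+\int_0^te^{-\kappa(t-s)}\Big[K_b\big(a(s)-|V_i(s)|\big)+C\big(1+|Z_i(s)|\big)\Big]ds .
\end{equation}
Take expectations and average over $i$. The term with $K_b$ vanishes, so $a\le C$ on $\T$ by \eqref{eq:horizon}. By \eqref{eq:beta}, this proves the second claim.

Now bound $a-|V_i|$ by $C$ in \eqref{eq:V} and take norms. Since $\|Y_i(0)\|_*\le C$ by the first standing assumption, we get $\|V_i(t)\|_*\le C$, and the first claim follows.

Finally, \eqref{eq:Y} gives $\omega_i(t)\le C\int_{J_t}(1+|Y_i(s)|)\,ds+\sup_{s\in J_t}|B_i(s)-B_i(t)|$. The first term has norm at most $C/n$. By Brownian scaling, the second has norm at most $Cn^{-1/2}$.
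\end{proof}

\subsection{A bound in terms of independent variables}

Define $\bar\nu_s:=\frac1n\sum_i\delta_{Y_i(s)}$ and
\begin{gather*}
R_i(s):=\frac1n\sum_{j=1}^n\xi_{ij}\,b(Y_i(s),Y_j(s))-\beta_s(U_i,Y_i(s)),\\
r(s):=\frac1n\sum_{i=1}^n|R_i(s)|,\qquad D(s):=\frac1n\sum_{i=1}^n|X_i(s)-Y_i(s)| .
\end{gather*}
The random variable announced in the introduction is
\begin{equation}\label{eq:F}
F_t:=\sup_{s\in J_t}W_1(\bar\nu_s,\hat\mu_s)+e^{-\kappa t}D(0)+\int_0^te^{-\kappa(t-s)}r(s)\,ds .
\end{equation}

\begin{Proposition}\label{prop:coupling}
For every $t\in\T$ we have $\sup_{s\in J_t}W_1(\nu^n_s,\hat\mu_s)\le e^{|\kappa|}F_t$.
\end{Proposition}

\begin{proof}
Subtracting \eqref{eq:Y} from \eqref{eq:particles},
\[
(X_i-Y_i)'=f(X_i)-f(Y_i)+\frac1n\sum_j\xi_{ij}\big(b(X_i,X_j)-b(Y_i,Y_j)\big)+R_i .
\]
As $0\le\xi_{ij}\le1$, \eqref{eq:diff} gives $|X_i-Y_i|'\le(K_b-c_0)|X_i-Y_i|+K_bD+|R_i|$. Averaging over $i$ yields $D'\le-\kappa D+r$. For $s\in J_t$ we have $0\le t-s\le1$, and so
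\[
D(s)\le e^{-\kappa s}D(0)+\int_0^se^{-\kappa(s-\tau)}r(\tau)\,d\tau\le e^{|\kappa|}\Big(e^{-\kappa t}D(0)+\int_0^te^{-\kappa(t-\tau)}r(\tau)\,d\tau\Big).
\]
It remains to note that $W_1(\nu^n_s,\hat\mu_s)\le D(s)+W_1(\bar\nu_s,\hat\mu_s)$.
\end{proof}

\subsection{Mean and exponential estimates}

We need two general facts, which are proved in the appendices.

\begin{Lemma}\label{lem:bd}
Let $\zeta_1,\dots,\zeta_m$ be independent, and let $F=\Phi(\zeta_1,\dots,\zeta_m)$ with $\Phi\ge0$ measurable. Suppose that the functions
\[
\Phi_k(z_1,\dots,z_k):=\E\,\Phi(z_1,\dots,z_k,\zeta_{k+1},\dots,\zeta_m),\qquad0\le k\le m,
\]
are finite. Suppose also that there are $\sigma>0$ and functions $\ell_k$ with $\|\ell_k(\zeta_k)\|_*\le\sigma$ such that, for $1\le k\le m$ and all values of the arguments,
\begin{equation}\label{eq:bd}
|\Phi_k(z_1,\dots,z_{k-1},z)-\Phi_k(z_1,\dots,z_{k-1},z')|\le\ell_k(z)+\ell_k(z').
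\end{equation}
Then $\Pb(F>\E F+x)\le\exp\big(-x^2/(32m\sigma^2)\big)$ for all $x>0$.
\end{Lemma}

\begin{Lemma}\label{lem:empirical}
Let $\nu$ be the empirical measure of $n$ independent random vectors in $\R^d$, and let $\mu$ be the average of their laws. If $\int|x|^{d+3}\mu(dx)\le M$, then $\E W_1(\nu,\mu)\le C(d,M)\,n^{-1/(d+2)}$.
\end{Lemma}

\begin{Proposition}\label{prop:F}
For all $t\in\T$ and $x>0$,
\begin{enumerate}[\upshape(i)]
\item $\E F_t\le Cn^{-1/(d+2)}$;
\item $\Pb(F_t>\E F_t+x)\le\exp(-cnx^2)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By \eqref{eq:exact} and the triangle inequality,
\[
\sup_{s\in J_t}W_1(\bar\nu_s,\hat\mu_s)\le W_1(\bar\nu_t,\hat\mu_t)+\frac1n\sum_i\big(\omega_i(t)+\E\,\omega_i(t)\big).
\]
By Lemmas \ref{lem:moments} and \ref{lem:empirical}, the right side has mean at most $Cn^{-1/(d+2)}$. In view of \eqref{eq:horizon} and \eqref{eq:initial}, it remains to show that $\E r(s)\le Cn^{-1/2}$ for $s\in\T$.

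Fix $s$ and omit it from the notation. Let $\E_i$ denote conditional expectation given $(U_i,Y_i)$, and put
\[
S_{ij}:=\xi_{ij}\,b(Y_i,Y_j),\qquad\beta_{ij}:=\int G(U_i,v)\,b(Y_i,y)\,\pi_{j,s}(dv\,dy).
\]
Lemma \ref{lem:moments} gives $\E|S_{ij}|^2+\E|\beta_{ij}|\le C$. Since $\beta_s(U_i,Y_i)=\frac1n\sum_j\beta_{ij}$,
\[
R_i=\frac1n\sum_j(S_{ij}-\E_iS_{ij})+\frac1n\sum_j(\E_iS_{ij}-\beta_{ij}).
\]
Given $(U_i,Y_i)$, the variables $S_{i1},\dots,S_{in}$ are independent, so the first average has second moment at most $C/n$. For $j\ne i$, \eqref{eq:exact} gives
\[
\E_iS_{ij}-\beta_{ij}=\E_i\Big[\big(G(\tfrac in,\tfrac jn)-G(U_i,U_j)\big)\,b(Y_i,Y_j)\Big].
\]
If moreover $i$ and $j$ are regular, the difference of the values of $G$ is at most $2K_G/n$ in modulus, and hence $\E|\E_iS_{ij}-\beta_{ij}|\le C/n$. There are at most $2Nn$ other pairs $(i,j)$, and for them this expectation is at most $C$. Altogether $\E r\le Cn^{-1/2}+C/n$.

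\smallskip
(ii) Formula \eqref{eq:F} expresses $F_t$ as a function $\Phi$ of $2n$ independent variables, which we list with the rows first:
\[
\zeta_k:=(\xi_{k1},\dots,\xi_{kn})\in[0,1]^n,\qquad\zeta_{n+k}:=\big(X_k(0),U_k,(Y_k(s))_{s\le t}\big),\qquad1\le k\le n.
\]
Define the following function of $\zeta_{n+k}$:
\[
L_k:=1+|X_k(0)|+|Y_k(0)|+\sup_{s\in J_t}|Y_k(s)|+\int_0^te^{-\kappa(t-s)}|Y_k(s)|\,ds .
\]
By Lemma \ref{lem:moments} and \eqref{eq:horizon}, $\|L_k\|_*\le C$. Also $\Phi\le\frac Cn\sum_kL_k$, so all the $\Phi_k$ are finite. We check \eqref{eq:bd}.

\emph{Changing the row $\zeta_k$.} Only $R_k$ is affected, so $\Phi$ changes by at most
\[
\frac1{n^2}\sum_j\int_0^te^{-\kappa(t-s)}|b(Y_k(s),Y_j(s))|\,ds .
\]
All the paths $Y_j$ come later in the list and are integrated out in $\Phi_k$. Hence $\Phi_k$ changes by at most $C/n$, and \eqref{eq:bd} holds with the constant $\ell_k=C/n$.

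\emph{Changing the particle $\zeta_{n+k}$.} Mark the new values with primes.
\begin{itemize}
\item The first term of \eqref{eq:F} changes by at most $\frac1n\sup_{J_t}|Y_k-Y_k'|$.
\item $D(0)$ changes by at most $\frac1n\big(|X_k(0)-X_k'(0)|+|Y_k(0)-Y_k'(0)|\big)$.
\item Each $R_i$ with $i\ne k$ changes by at most $\frac{K_b}n|Y_k-Y_k'|$.
\item $R_k$ changes by at most $2K_b|Y_k-Y_k'|+|\beta_s(U_k,Y_k)|+|\beta_s(U_k',Y_k')|$.
\end{itemize}
By Lemma \ref{lem:moments}, the last two items show that $r$ changes by at most $\frac Cn(1+|Y_k|+|Y_k'|)$. Thus $\Phi$ changes by at most $\frac Cn(L_k+L_k')$, whatever the other arguments are. So \eqref{eq:bd} holds with $\ell_{n+k}=CL_k/n$.

Lemma \ref{lem:bd} with $m=2n$ and $\sigma=C/n$ now gives (ii).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:finite} and \ref{thm:infinite}}

Let $n\ge N_0\,\eps^{-(d+2)}$. If $N_0$ is large enough, Proposition \ref{prop:F}(i) gives $e^{|\kappa|}\E F_t\le\eps/2$ for all $t\in\T$. By Propositions \ref{prop:coupling} and \ref{prop:F}(ii),
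\begin{equation}\label{eq:window}
\Pb\Big(\sup_{s\in J_t}W_1(\nu^n_s,\hat\mu_s)>\eps\Big)\le\Pb\Big(F_t>\E F_t+\tfrac12e^{-|\kappa|}\eps\Big)\le e^{-2Kn\eps^2},\qquad t\in\T,
\end{equation}
with $K:=ce^{-2|\kappa|}/8$.

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Use \eqref{eq:window} with $\T=[0,\infty)$, noting that $t\in J_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The interval $\T=[0,T]$ is covered by $\lceil nT\rceil\le(1+T)n$ intervals $J_t$ with $t\in\T$. By \eqref{eq:window}, the probability in the theorem is at most $(1+T)n\,e^{-2Kn\eps^2}$. The assumption on $n$ gives
\[
n\eps^2\ge N_0^{2/(d+2)}n^{d/(d+2)}\ge N_0^{2/(d+2)}n^{1/3}.
\]
Since $\log((1+T)n)\le(3+\log(1+T))\,n^{1/3}$, enlarging $N_0$ ensures that $(1+T)n\le e^{Kn\eps^2}$.
\end{proof}

\appendix

\section{Sub-Gaussian bounded differences}\label{app:bd}

\begin{proof}[Proof of Lemma \ref{lem:bd}]
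Fix $z_1,\dots,z_{k-1}$ and let $g:=\Phi_k(z_1,\dots,z_{k-1},\cdot)$, so that $\E g(\zeta_k)=\Phi_{k-1}(z_1,\dots,z_{k-1})$. Let $\zeta_k'$ be an independent copy of $\zeta_k$. The variable $S:=g(\zeta_k)-g(\zeta_k')$ is symmetric, and $\|S\|_*\le2\sigma$ by \eqref{eq:bd}. By Jensen's inequality and the bound $(2l)!\ge l!\,l^l$, for $\lambda>0$,
\[
\E e^{\lambda(g(\zeta_k)-\E g(\zeta_k))}\le\E e^{\lambda S}\le1+\sum_{l\ge1}\frac{(2\sigma\lambda)^{2l}(2l)^l}{(2l)!}\le e^{8\sigma^2\lambda^2}.
\]
Integrating out $\zeta_m,\zeta_{m-1},\dots,\zeta_1$ in turn, we obtain $\E e^{\lambda(F-\E F)}\le e^{8m\sigma^2\lambda^2}$. Markov's inequality with $\lambda=x/(16m\sigma^2)$ gives the claim.
\end{proof}

\section{Empirical measures of independent random variables}\label{app:empirical}

\begin{proof}[Proof of Lemma \ref{lem:empirical}]
Let $h:=n^{-1/(d+2)}\le1$, and partition $\R^d$ into the cubes $Q_z:=z+[0,h)^d$, $z\in h\mathbb Z^d$. If $\phi$ is $1$-Lipschitz and $\phi(0)=0$, then $|\phi(z)|\le|z|$ and $|\phi-\phi(z)|\le\sqrt d\,h$ on $Q_z$. By duality,
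\[
W_1(\nu,\mu)\le2\sqrt d\,h+\sum_z|z|\,|\nu(Q_z)-\mu(Q_z)| .
\]
By independence, $\nu(Q_z)$ has mean $\mu(Q_z)$ and variance at most $\mu(Q_z)/n$. The Cauchy--Schwarz inequality therefore bounds the expectation of the sum by
\[
\frac1{\sqrt n}\sum_z|z|\sqrt{\mu(Q_z)}\le\frac1{\sqrt n}\Big(\sum_z(1+|z|)^{-d-1}\Big)^{1/2}\Big(\sum_z(1+|z|)^{d+3}\mu(Q_z)\Big)^{1/2}.
\]
For $x\in Q_z$, the numbers $1+|x|$ and $1+|z|$ agree up to a factor $1+\sqrt d$. Comparing with integrals, the first sum on the right is at most $C(d)h^{-d}$ and the second is at most $C(d,M)$. Since $n^{-1/2}h^{-d/2}=h$, the lemma follows.
\end{proof}

\end{document}
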